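\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rad}{rad}
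\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}

\title{Eden brackets and the non-existence of Zeitlin models in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Galerkin truncation of an ideal fluid is a nonholonomic system, and its bracket is an Eden bracket. For incompressible flow on the two-dimensional torus and sphere, Zeitlin replaced this bracket by finite-dimensional Lie--Poisson brackets with the same limit. We prove that there is no analogue in higher dimensions. Using iterated Eden brackets to compare a model with the fluid, we show that no Lie--Poisson models with the symmetry of a periodic grid or of the sphere, and with a bounded number of unknowns per point, approximate the incompressible bracket in dimension $n\geq3$. The same holds for the compressible bracket in every dimension. No locality is assumed. We also exclude Lie--Poisson models with a bounded stencil on arbitrary meshes, with no symmetry assumed.
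\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Arnold \cite{Arnold}, the motion of an ideal fluid has been understood as a Hamiltonian system on the dual of a Lie algebra of vector fields. The Jacobi identity is behind its coadjoint orbits, and so behind Kelvin's circulation theorem \cite{AK}. It is therefore natural to look for finite-dimensional approximations that keep this identity. The Galerkin truncation, although widely used (see \cite{ABFP} for a recent account), loses it.

In 1991, Zeitlin \cite{Zeitlin91} found a remedy for incompressible flow on the two-dimensional torus. He replaced the truncated bracket by the sine bracket of Fairlie, Fletcher and Zachos \cite{FFZ}, which is a Lie bracket, is invariant under the translations of a grid, and has structure constants converging to those of the fluid. Later he treated the sphere \cite{Zeitlin04}, by means of Hoppe's matrix harmonics \cite{Hoppe}. These models are now a working tool for long-time simulations \cite{MV}.

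Whether a three-dimensional fluid has such a model has, to our knowledge, remained open. The closest positive result is due to Modin and Preston \cite{MP}, who extended Zeitlin's construction to axisymmetric flows on the three-sphere. For general flows, the geometric scheme of Pavlov et al.\ \cite{Pavlov} needs a nonholonomic constraint, and conservative shallow water schemes such as Salmon's \cite{Salmon} give up the Jacobi identity. On the negative side, Lecomte and Roger \cite{LR} proved that in dimension at least three the algebra of divergence-free fields is rigid under formal deformations. This does not decide the question, because a sequence of finite-dimensional algebras need not have an expansion in a parameter, and it may contain auxiliary unknowns. A related obstruction, for the Leibniz rule on a lattice, appears in \cite{KSS}.

Our starting point is an idea of de Le\'on, Lainz, L\'opez-Gord\'on and Marrero \cite{LLLM}. Building on Eden \cite{Eden}, they showed that the nonholonomic bracket is obtained by pulling two observables back along a linear projection, taking their Poisson bracket, and restricting the result. This recipe needs only a Poisson space and two linear maps. We apply it with the numerical model as the Poisson space, and we allow several brackets to be taken before restricting. In this way the fluid can be compared with an arbitrary Lie algebra, without choosing a norm on the latter. If these Eden brackets converge, then identities and spectral relations of the models pass to the fluid.

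With this method we answer the question in the negative. Among incompressible and compressible fluids on tori and spheres, only the two treated by Zeitlin have symmetric Lie--Poisson models with a bounded number of unknowns per point (Theorem~\ref{thm:main}). On the torus the reason is simple. A shear wave in dimension three has two polarizations, which give two independent families of eigenvalues, while in a model the corresponding pairs of eigenvalues are forced onto an algebraic curve. We also prove that a Lie--Poisson model with a bounded stencil cannot transport anything across the mesh (Theorem~\ref{thm:local}). So the non-locality of Zeitlin's models is unavoidable as well.

Section~\ref{sec:survey} recalls the fluid bracket and its truncation. In Section~\ref{sec:models} we define models and their Eden brackets. The two theorems are proved in Section~\ref{sec:comparison}, and are applied in Section~\ref{sec:application} to nonlinear Poisson brackets and to other fluids. Section~\ref{sec:examples} contains examples which show that the hypotheses are needed, and Section~\ref{sec:conclusions} lists what remains open.

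\section{Ideal fluids and their truncations: a brief survey}\label{sec:survey}

\subsection{The Lie--Poisson description}

Let $Q$ be a compact Riemannian manifold of dimension $n$, let $\g$ be a Lie algebra of smooth vector fields on $Q$, and let $\langle\,,\,\rangle$ be the $L^2$ product. We use this product to regard $\g$ as a subspace of its dual $\g^*$. Each $u\in\g$ defines a linear function $\hat u$ on $\g^*$, and an \textbf{observable} is a polynomial in such functions. The Lie--Poisson bracket is
\[
\{f,h\}(\mu)=-\langle\mu,[\nabla f,\nabla h]\rangle ,
\qquad\text{so that}\qquad
\{\hat u,\hat v\}=-\widehat{[u,v]} .
\]
We use the same sign on the dual of any Lie algebra. For divergence-free fields, the Hamiltonian $\frac12\langle\mu,\mu\rangle$ gives the Euler equations.

If $Q$ is the torus $\TT^n=\RR^n/2\pi\ZZ^n$, $n\geq1$, or the sphere $S^n$, $n\geq2$, we consider two algebras:
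\begin{itemize}
\item $\vv(Q)$, the vector fields whose components are trigonometric polynomials on $\TT^n$, or restrictions of polynomials to $S^n\subset\RR^{n+1}$;
\item $\s(Q)$, for $n\geq2$, the divergence-free fields in $\vv(Q)$, with zero mean in the case of the torus.
\end{itemize}
They describe compressible and incompressible motion, respectively.

\begin{remark}
On the torus, put $u(a,k)=-\mathrm{i}\,e^{\mathrm{i}k\cdot x}\,a\cdot\nabla$ for $a\in\CC^n$ and $k\in\ZZ^n$, where the dot product is bilinear. Then
\begin{equation}\label{eq:fourier}
[u(a,k),u(b,l)]=u\big((a\cdot l)\,b-(b\cdot k)\,a,\;k+l\big).
\end{equation}
Thus $\g_\CC=\bigoplus_k\g_k$ is $\ZZ^n$-graded. For $\vv(\TT^n)$ we have $\g_k\cong\CC^n$. For $\s(\TT^n)$ we have $\g_0=0$, and $\g_k\cong k^\perp$ if $k\neq0$.
\end{remark}

\subsection{The Galerkin truncation as a nonholonomic system}

Let $\g$ be $\vv(Q)$ or $\s(Q)$. Let $D_N\subset\g$ consist of the fields with wave numbers $|k|_\infty\leq N$ on the torus, or of degree at most $N$ on the sphere. Then $[D_N,D_{N'}]\subset D_{N+N'}$. Denote by $\gamma_N:\g\to D_N$ the orthogonal projection and by $i_N$ the inclusion. The \textbf{Eden bracket} \cite{LLLM} of the constraint $\mu\in D_N$ is
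\begin{equation}\label{eq:galerkin}
\{f,h\}_E=\{f\circ\gamma_N,h\circ\gamma_N\}\circ i_N ,
\end{equation}
for functions $f,h$ on $D_N$. As in \cite[Theorem 1]{LLLM}, it is the linear almost Poisson bracket of the skew-symmetric product $\gamma_N[u,v]$. For $\g=\s(Q)$ and the kinetic energy, it generates the Galerkin equations.

\section{The Eden brackets of a model}\label{sec:models}

\subsection{Consistency}

A \textbf{model} of $\g$ is a triple $(L,\sigma,P)$, where
\begin{itemize}
\item $L$ is a finite-dimensional real Lie algebra;
\item $\sigma:\g\to L$ is a linear map (the sampling);
\item $P$ is a linear map from $L$ to the square-integrable vector fields (the reconstruction).
\end{itemize}
Its phase space is $L^*$, with the Lie--Poisson bracket $\{\,,\,\}_L$. We have two adjoint maps,
\[
\gamma=\sigma^*:L^*\to\g^*,\qquad i:\g\to L^*,\quad i(\mu)(a)=\langle\mu,Pa\rangle .
\]
Following \eqref{eq:galerkin}, we define the \textbf{Eden bracket of order $r$} of observables $f_1,\dots,f_r$ by
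\[
\{f_1,\dots,f_r\}_E=\{f_1\circ\gamma,\{f_2\circ\gamma,\dots,\{f_{r-1}\circ\gamma,f_r\circ\gamma\}_L\dots\}_L\}_L\circ i .
\]
For $r=1$ this means $f_1\circ\gamma\circ i$. A sequence of models $(L_N,\sigma_N,P_N)$ is \textbf{consistent} if its Eden brackets of every order converge, pointwise on $\g$, to the corresponding iterated brackets of the fluid. No rate and no uniformity are required.

Let $\ff$ be the free Lie algebra on the vector space $\g$. The identity of $\g$ and the map $\sigma_N$ extend to homomorphisms $\ev:\ff\to\g$ and $\tilde\sigma_N:\ff\to L_N$. By the Leibniz rule, it is enough to test consistency on linear observables. The brackets $[u_1,[u_2,\dots,u_r]]$ span $\ff$, so consistency is equivalent to
\begin{equation}\label{eq:consistent}
\langle\mu,P_N\tilde\sigma_N(w)\rangle\longrightarrow\langle\mu,\ev(w)\rangle
\qquad\text{for all } w\in\ff,\ \mu\in\g .
\end{equation}
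Convergence against every $\mu\in\g$ will be called weak convergence. In particular,
\begin{equation}\label{eq:identities}
\tilde\sigma_N(w)=0\ \text{ for all } N\quad\Longrightarrow\quad\ev(w)=0 .
\end{equation}

\begin{remark}
By \cite[Corollary 4]{LLLM}, a nonholonomic vector field is the projection of the Hamiltonian vector field of $h\circ\gamma$. The higher brackets have a similar meaning. Start the flow of $h\circ\gamma$ at $i(\mu)$. The time derivatives of $f\circ\gamma$ at $t=0$ are, up to sign, the numbers $\{h,\dots,h,f\}_E(\mu)$. Hence a consistent sequence reproduces the Taylor expansion of the motion.
\end{remark}

The usual requirement of a small truncation error, together with stability, gives consistency of all orders.

\begin{proposition}\label{prop:lax}
Suppose that $P_N\sigma_Nu\to u$ weakly for all $u\in\g$. Suppose also that there is a vector space $\mathcal N$ of sequences $(a_N)$, $a_N\in L_N$, such that, for all $u,v\in\g$ and $(a_N)\in\mathcal N$,
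\[
\big([\sigma_Nu,\sigma_Nv]-\sigma_N[u,v]\big)\in\mathcal N,\qquad
\big([\sigma_Nu,a_N]\big)\in\mathcal N,\qquad
P_Na_N\to0\ \text{weakly}.
\]
Then the sequence of models is consistent.
\end{proposition}

\begin{proof}
For $w=[u_1,[u_2,\dots,u_r]]$, induction on $r$ shows that $\big(\tilde\sigma_N(w)-\sigma_N\ev(w)\big)\in\mathcal N$. Applying $P_N$ gives \eqref{eq:consistent}.
\end{proof}

For finite differences, the natural choice of $\mathcal N$ is the space of sequences that tend to zero in every discrete Sobolev norm.

\subsection{Local models and symmetric models}

A model is \textbf{$m$-local} if $L$ has a basis in which each element commutes with all but at most $m$ of the others. The basis elements are the unknowns of the scheme, and $m$ bounds its stencil.

A model of $\vv(Q)$ or $\s(Q)$ is \textbf{$m$-symmetric} if a group $\Gamma$ acts continuously on $L$ by automorphisms, $\sigma$ is equivariant, and the following holds.
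\begin{itemize}
\item If $Q=\TT^n$, then $\Gamma$ is a closed group of translations, and each character of $\Gamma$ occurs at most $m$ times in $L_\CC$.
\item If $Q=S^n$, then $\Gamma=\SO(n+1)$, and the representation $L$ embeds in the space of sections of a homogeneous vector bundle of rank at most $m$.
\end{itemize}
The group of translations, or the bundle, may change along a sequence of models. A translation-invariant scheme with $m$ unknowns per cell of a periodic grid is $m$-symmetric, since $L$ is then a sum of $m$ regular representations. Spectral schemes are covered by the next result.

\begin{corollary}\label{cor:spectral}
Let $[\,,\,]_N$ be Lie brackets on $D_N$, invariant under the translations in $\frac{2\pi}{2N+1}\ZZ^n$ if $Q=\TT^n$, or under $\SO(n+1)$ if $Q=S^n$. If $[u,v]_N\to[u,v]$ weakly for all $u,v\in\g$, then $(D_N,\gamma_N,i_N)$ is a consistent sequence of $n$-symmetric models.
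\end{corollary}

\begin{proof}
On the torus, distinct wave numbers in $D_N$ give distinct characters. On the sphere, $D_N$ consists of sections of the tangent bundle. So the models are $n$-symmetric.

For each $R$ there is $R'$ with $[D_R,D_R]_N\subset D_{R'}$ for all large $N$. On the torus, invariance gives $R'=2R$. On the sphere, each irreducible constituent of $D_R\otimes D_R$ has finite multiplicity in $\g$. Hence the brackets converge as bilinear maps $D_R\times D_R\to D_{R'}$. Apply Proposition~\ref{prop:lax} to the sequences that stay in some $D_R$ and tend to zero.
\end{proof}

\section{Comparison with the fluid bracket}\label{sec:comparison}

\subsection{Local models}

We will use a standard device from the theory of polynomial identities (see \cite{Bahturin}, where elements with a centralizer of finite codimension are also studied). For elements $x,y,v$ of a Lie algebra, put $a=\ad x$, $b=\ad y$ and
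\[
c_s(x,y,v)=\sum_\tau\operatorname{sgn}(\tau)\,(a^{\tau(0)}b)(a^{\tau(1)}b)\cdots(a^{\tau(s)}b)\,v ,
\]
where $\tau$ runs over the permutations of $\{0,\dots,s\}$.

\begin{lemma}\label{lem:identity}
\begin{enumerate}
\item If $v$ lies in a sum of subspaces of dimension at most $s$, each invariant under $a$ and $b$, then $c_s(x,y,v)=0$.
\item For the vector fields $v_j=z^{j+1}\partial_z$, the element $c_s(v_0,v_1,v_2)$ is a nonzero multiple of $v_{s+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each subspace in i), the operators $b,ab,\dots,a^sb$ are linearly dependent by the Cayley--Hamilton theorem, so their alternating product vanishes. In ii) we have $av_j=jv_j$ and $bv_j=(j-1)v_{j+1}$. The coefficient of $v_{s+3}$ is therefore $\pm(s+1)!$ times the Vandermonde determinant of $3,\dots,s+3$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $(e_\alpha)$ be the basis of an $m$-local model, and write $\alpha\sim\beta$ if $[e_\alpha,e_\beta]\neq0$.
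\begin{enumerate}
\item If a state $\xi\in L^*$ vanishes on $e_\alpha$ and on all $[e_\beta,e_\delta]$ with $\alpha\sim\beta\sim\delta$, then $\xi(e_\alpha)$ remains zero for all time, for every Hamiltonian.
\item Suppose that $n\geq2$ and that the $C^\infty$ closure of $\g$ contains all divergence-free fields supported in some ball. Then, for every $m$, there is no consistent sequence of $m$-local models of $\g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Order the basis so that the $e_\beta$ with $\beta\sim\alpha$ come first. By the Poincar\'e--Birkhoff--Witt theorem, the ideal $I_\alpha$ generated by $e_\alpha$ is spanned by the ordered monomials in the operators $\ad e_\beta$, applied to $e_\alpha$. If such a monomial has a factor with $\beta\not\sim\alpha$, then its rightmost factor annihilates $e_\alpha$. Every other nonconstant monomial has a leftmost factor with $\beta\sim\alpha$. Hence
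\[
I_\alpha\subset\operatorname{span}\{e_\alpha,\ [e_\beta,e_\delta]:\alpha\sim\beta\sim\delta\},
\qquad\dim I_\alpha\leq s:=m^2+1 .
\]
Along a Hamiltonian trajectory, $\frac{d}{dt}\xi(a)=-\xi([a,dh(\xi)])$. Thus the restriction of $\xi$ to $I_\alpha$ solves a homogeneous linear differential equation, which proves i).

Since $L=\sum_\alpha I_\alpha$, Lemma~\ref{lem:identity} shows that $c_s$ vanishes identically on $L$. If there were a consistent sequence, then $c_s$ would vanish on $\g$ by \eqref{eq:identities}, and hence on its closure. Take coordinates $(z,p,\dots)$ in the ball in which the volume is standard. The map
\[
f(z)\partial_z\longmapsto f(z)\partial_z-f'(z)\,p\,\partial_p
\]
is an injective homomorphism into the divergence-free fields. Cutting off the stream function $pf(z)$ gives compactly supported divergence-free fields with the same germs at the origin. This contradicts Lemma~\ref{lem:identity} ii).
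\end{proof}

Part i) involves no notion of consistency. If the unknowns are vorticities on a mesh, and each bracket involves only nearby unknowns, it says that the support of the vorticity never spreads by more than a few stencil widths.

\subsection{Symmetric models}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $Q$ be a torus or a sphere, and let $\g$ be $\s(Q)$ or $\vv(Q)$. There is a consistent sequence of $m$-symmetric models of $\g$, for some fixed $m$, if and only if $\g=\s(\TT^2)$ or $\g=\s(S^2)$.
\end{theorem}

The two positive cases are Zeitlin's models, recalled in Subsection~\ref{subsec:zeitlin}. To exclude the others, we will use the following classical facts about finite-dimensional Lie algebras in characteristic zero \cite[Chapters III, IV and IX]{Jacobson}.
\begin{itemize}
\item A derivation maps the radical into the nilradical. The derivations of a semisimple algebra are inner.
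\item A complex simple algebra of dimension greater than $248$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. In the first case, the conjugations form a subgroup of index two in the automorphism group. In the other two, every automorphism is conjugation by an isometry of $V$, unique up to sign.
\end{itemize}

\subsection{The torus}

In this subsection all algebras are complexified. If a closed group of translations acts on $L$, let $L_k$ be the eigenspace for the character by which the group acts on $e^{\mathrm{i}k\cdot x}$. Every character of the group has this form. The external direct sum
\[
\widehat L=\bigoplus_{k\in\ZZ^n}L_k
\]
is a $\ZZ^n$-graded Lie algebra.

Fix a free ultrafilter $\cU$ on $\mathbb N$, and let $K=\CC^{\mathbb N}/\cU$, which is an algebraically closed field. Let $\cO\subset K$ be the ring of classes of bounded sequences, and let $\st:\cO\to\CC$ be the limit along $\cU$. If $c\in K\setminus\cO$, then $c^{-1}\in\cO$ and $\st(c^{-1})=0$.

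A sequence of $\ZZ^n$-graded Lie algebras $X_N$ defines a graded Lie algebra over $K$,
\[
X_\cU=\bigoplus_k\prod\nolimits_{\cU}X_{N,k},
\]
where $\prod_\cU$ denotes the ultraproduct. We say that $(X_N)$ \textbf{dominates} $\g$ if there are a graded $\cO$-subalgebra $A\subset X_\cU$ and a surjective graded homomorphism
\[
\pi:A\to\g\qquad\text{with}\qquad\pi(ca)=\st(c)\,\pi(a)\quad(c\in\cO,\ a\in A).
\]
This property is preserved if the $X_N$ are embedded in larger graded algebras.

\begin{proposition}\label{prop:dominate}
If $(L_N,\sigma_N,P_N)$ is a consistent sequence of symmetric models, then $(\widehat L_N)$ dominates $\g$.
\end{proposition}

\begin{proof}
The algebra $\ff$ inherits a $\ZZ^n$-grading, and $\tilde\sigma_N(\ff_k)\subset L_{N,k}$ by equivariance. Let $A_k$ be the $\cO$-span of the classes $\tilde\sigma(w)=(\tilde\sigma_Nw)$, $w\in\ff_k$. For $a=(a_N)\in A_k$, let $\pi(a)$ be the limit along $\cU$ of the orthogonal projection of $P_Na_N$ onto $\g_k$. By \eqref{eq:consistent}, this limit exists and
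\[
\pi\big(c\,\tilde\sigma(w)\big)=\st(c)\ev(w).
\]
Since $\tilde\sigma$ and $\ev$ are homomorphisms, $A=\bigoplus_kA_k$ is a subalgebra and $\pi$ is a homomorphism. It is surjective because $\ev$ is.
\end{proof}

We now replace the models by simple algebras, and then by matrix algebras of bounded size.

\begin{lemma}\label{lem:simple}
The only graded ideals of $\g$ are $0$ and $\g$.
\end{lemma}

\begin{proof}
Let $I$ be a graded ideal containing $u(a,k)\neq0$.

Suppose that $\g=\s(\TT^n)$, so that $a\cdot k=0$. If $a\cdot p\neq0$, put $l=p-k$. By \eqref{eq:fourier}, $\ad u(a,k):\g_l\to\g_p$ is given by $b\mapsto(a\cdot p)b-(b\cdot k)a$. Taking the dot product with $k$ shows that this map is injective, and hence bijective. So $\g_p\subset I$. Given $p'\neq0$, choose such a $p$ not parallel to $p'$, and choose $a'\in p^\perp$ with $a'\cdot p'\neq0$. The same argument, applied to $u(a',p)$, gives $\g_{p'}\subset I$.

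Suppose that $\g=\vv(\TT^n)$. If $k\neq0$ and $b\cdot k\neq0$, then
\[
[u(a,k),u(b,-k)]=-u\big((a\cdot k)b+(b\cdot k)a,\,0\big)\neq0 .
\]
So $I$ contains a nonzero constant field $u(c,0)$, and hence every $\g_p$ with $c\cdot p\neq0$. For such $p$, the same formula shows that $[\g_p,\g_{-p}]$ spans $\g_0$. Thus $\g_0\subset I$, and then $I=\g$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let closed groups of translations act on finite-dimensional Lie algebras $L_N$, with multiplicities at most $m$. If $(\widehat L_N)$ dominates $\g$, then there is a sequence of simple Lie algebras with the same properties.
\end{lemma}

\begin{proof}
First let $(X_N)$ dominate $\g$, and let $I_N\subset X_N$ be graded ideals. Then $\pi(A\cap I_\cU)$ is a graded ideal of $\g$. If it is $\g$, then $(I_N)$ dominates $\g$. Otherwise it is zero by Lemma~\ref{lem:simple}, and $(X_N/I_N)$ dominates $\g$.

Fix $l\neq0$ and choose a maximal chain of invariant ideals of $L_N$. At most $m$ of its successive quotients have a nonzero component of degree $l$. Merge the runs of other steps, and repeat terms if necessary, to obtain a chain with $2m+1$ steps. By the first paragraph, one of the $2m+1$ sequences of quotients dominates $\g$. For $\cU$-almost all $N$, its term $S$ is non-abelian and has $S_l\neq0$, because $\g$ has these properties. So $S$ is a step of the original chain, that is, a minimal invariant ideal of a quotient of $L_N$.

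The radical and the derived algebra of $S$ are invariant ideals of that quotient. By minimality, $S$ is semisimple. Its simple ideals are also ideals of the quotient, so the group permutes them transitively. Let $\fa$ be one of them, equipped with the action of its stabilizer, which is again a closed group of translations. The representation $S$ is induced from $\fa$. Hence the projection $S\to\fa$ restricts to isomorphisms $S_k\to\fa_k$ for all $k$. Thus $\widehat S\cong\widehat\fa$, and the multiplicities of $\fa$ are at most $m$.
\end{proof}

For a skew-symmetric bilinear form $\theta$ on $\CC^n$, let $\CC_\theta$ be the associative algebra with basis $t^k$, $k\in\ZZ^n$, and product $t^kt^l=e^{\theta(k,l)}t^{k+l}$. In the graded Lie algebra $\mathfrak{gl}_r(\CC_\theta)$ we have
\begin{equation}\label{eq:quantum}
[Xt^k,Yt^l]=\big(e^{\theta(k,l)}XY-e^{-\theta(k,l)}YX\big)\,t^{k+l},
\qquad X,Y\in\mathfrak{gl}_r(\CC).
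\end{equation}
The next lemma is a variant of the known description of gradings on matrix algebras \cite{BSZ,EK}. We include the proof, since the bound on $r$ is essential.

\begin{lemma}\label{lem:embedding}
Let a closed group $\Gamma\subset\TT^n$ act on a simple Lie algebra $\fa$ with multiplicities at most $m$, and put $r=\max\{248,\,2^{n+1}(m+1)\}$. Then $\widehat\fa$ embeds as a graded Lie algebra in $\mathfrak{gl}_r(\CC_\theta)$, for some $\theta$.
\end{lemma}

\begin{proof}
If $\fa$ has a faithful representation $\rho$ of dimension at most $r$, take $\theta=0$ and send $x\in\fa_k$ to $\rho(x)t^k$. This covers $\dim\fa\leq248$. So assume that $\fa$ is a larger classical algebra on a space $V$.

The subgroup $\Gamma_1=2\Gamma$ has index at most $2^n$ in $\Gamma$. Hence its fixed subalgebra $\fa^{\Gamma_1}$ has dimension at most $2^nm$.

Suppose that $\fa$ is $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. The isometries that induce elements of $\Gamma$ commute up to sign, so their squares commute. Therefore the isometries that induce elements of $\Gamma_1$ form a compact abelian group $H$. It is an extension of a quotient of $\Gamma_1$ by $\{\pm1\}$, so at most $2^{n+1}$ of its characters satisfy $\chi^2=1$. Write $V=\bigoplus_\chi V_\chi$ and $d_\chi=\dim V_\chi$. The bilinear form pairs $V_\chi$ with $V_{\chi^{-1}}$. Each pair $\chi\neq\chi^{-1}$ contributes $d_\chi^2$ to $\dim\fa^{\Gamma_1}$, and each $\chi=\chi^{-1}$ contributes at least $d_\chi(d_\chi-1)/2$. It follows that
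\[
\dim V\leq2\dim\fa^{\Gamma_1}+2^{n+1}\leq r ,
\]
and the first paragraph applies.

Suppose that $\fa=\mathfrak{sl}(V)$. Then $\Gamma_1$ acts on $B=\End V$ through conjugation by a compact group $H\subset\mathrm{SL}(V)$. Let $B_k$ be the eigenspaces of $\Gamma_1$. We have $\fa_k\subset B_k$, so it is enough to embed the associative algebra $\widehat B$.

Decompose $V=V_1\oplus\dots\oplus V_d$ into irreducible $H$-modules. The projections $p_j$ belong to $B_0$, so $d\leq2^nm+1\leq r$. By Schur's lemma, each $p_iB_kp_j$ has dimension at most one, and its nonzero elements are isomorphisms $V_j\to V_i$. Choose such isomorphisms $f_j:V_1\to V_j$, of some degrees $k_j$.

The degrees that occur in $\mathcal D=\bigoplus_kp_1B_kp_1$ form a subgroup of $\ZZ^n$. Choose a basis $(s_a)$ of this subgroup and nonzero elements $X_a\in\mathcal D_{s_a}$. Their ordered Laurent monomials are a basis of $\mathcal D$, and $X_aX_b=c_{ab}X_bX_a$ with $c_{ab}\in\CC^*$. Choose a skew-symmetric $\theta$ with $e^{2\theta(s_a,s_b)}=c_{ab}$. Then $X_a\mapsto t^{s_a}$ defines a graded embedding $\delta:\mathcal D\to\CC_\theta$. Finally, send $b\in B_k$ to the $d\times d$ matrix with entries
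\[
t^{k_i}\,\delta\big(f_i^{-1}p_i\,b\,f_j\big)\,t^{-k_j}\in\CC\,t^k ,
\]
where the argument of $\delta$ has degree $k-k_i+k_j$. This map is injective and multiplicative.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\g$ be $\s(\TT^n)$ with $n\geq3$, or $\vv(\TT^n)$ with $n\geq1$. No sequence $\mathfrak{gl}_r(\CC_{\theta_N})$ with fixed $r$ dominates $\g$.
\end{lemma}

\begin{proof}
Suppose that $A$ and $\pi$ exist, and let $q(k,l)\in K^*$ be the class of $(e^{\theta_N(k,l)})$. Take $x=Xt^k\in A_k$ and $y=Yt^{-k}\in A_{-k}$. By \eqref{eq:quantum}, the operator $\ad y\,\ad x$ acts on the component $\mathfrak{gl}_r(K)\,t^l$ as $T(z)$, where $z=q(k,l)$ and
\[
T(z)Z=YXZ+ZXY-z^2XZY-z^{-2}YZX .
\]
The dependence on $l$ is through the single number $z$.

We claim that every eigenvalue of $\overline T=\ad\pi(y)\,\ad\pi(x)$ on $\g_l$ has the form $\st(\lambda)$, where $\lambda\in\cO$ is an eigenvalue of $T(z)$. Indeed, if $\lambda_j$ are the eigenvalues of $T(z)$, with multiplicity, then
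\[
f(\zeta)=\prod_{\lambda_j\in\cO}(\zeta-\lambda_j)\prod_{\lambda_j\notin\cO}(1-\zeta/\lambda_j)
\]
has coefficients in $\cO$ and annihilates $T(z)$. Apply $\pi$ to $f(T(z))A_l=0$. We obtain that $\prod_{\lambda_j\in\cO}(\overline T-\st\lambda_j)$ vanishes on $\g_l$, which proves the claim.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis. If $\g=\vv(\TT^n)$, take $k=\varepsilon_1$, and let $x,y$ be lifts of $u(k,k)$ and $u(k,-k)$. For $l=jk$, equation \eqref{eq:fourier} shows that $u(k,l)$ is an eigenvector of $\overline T$ with eigenvalue $(j-1)(j+2)$. But $q(k,l)=1$ for all $j$, and $T(1)$ has finitely many eigenvalues. This is a contradiction.

If $\g=\s(\TT^n)$ with $n\geq3$, take $k=\varepsilon_3$. For $a\cdot k=0$, equation \eqref{eq:fourier} gives
\[
[u(a,-k),[u(a,k),u(b,l)]]=(a\cdot l)^2\,u(b,l).
\]
The two choices $a=\varepsilon_1$ and $a=\varepsilon_2$ give two families $T_1(z)$ and $T_2(z)$. The algebraic set
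\[
\{(z,\lambda_1,\lambda_2)\in K^*\times K^2:\det(\lambda_1-T_1(z))=\det(\lambda_2-T_2(z))=0\}
\]
has finite fibers over $K^*$, and so has dimension at most one. Its image in $K^2$ therefore lies on a curve $F(\lambda_1,\lambda_2)=0$. Dividing $F$ by a coefficient of largest modulus, we may assume that its coefficients belong to $\cO$ and that $\st F\neq0$. By the claim,
\[
(\st F)(l_1^2,l_2^2)=0\qquad\text{for all } l\in\ZZ^n\setminus\{0\}.
\]
No nonzero polynomial vanishes at all these points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the torus]
Suppose that there is a consistent sequence of $m$-symmetric models. By Proposition~\ref{prop:dominate} and Lemmas~\ref{lem:reduction} and \ref{lem:embedding}, a sequence $\mathfrak{gl}_r(\CC_{\theta_N})$ with fixed $r$ dominates $\g$. Lemma~\ref{lem:curve} leaves only $\g=\s(\TT^2)$.
\end{proof}

\subsection{The sphere}

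Put $G=\SO(n+1)$, and let $(L_N,\sigma_N,P_N)$ be a consistent sequence of $m$-symmetric models.

We recall the branching rule \cite[Section 8.1]{GW}. An irreducible representation of $G$ with highest weight $\lambda=(\lambda_1,\lambda_2,\dots)$ restricts to $\SO(n)$ without multiplicities. If $n\geq3$, the highest weight $\nu$ of each constituent satisfies $\nu_1\geq|\lambda_2|$. Restricting further to $\SO(3)$, we see that this constituent has dimension at least $2\nu_1+1$. By Frobenius reciprocity,
\begin{equation}\label{eq:branching}
\begin{gathered}
\text{each irreducible representation occurs at most $m$ times in $(L_N)_\CC$,}\\
\text{and, if $n\geq3$, those which occur have $|\lambda_2|<m$.}
\end{gathered}
\end{equation}

The following lemma strengthens \eqref{eq:identities}.

\begin{lemma}\label{lem:radical}
If $w\in\ff$ and $\tilde\sigma_N(w)\in\rad L_N$ for all $N$, then $\ev(w)=0$.
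\end{lemma}

\begin{proof}
Suppose that $\ev(w)\neq0$. The $G$-module generated by $w$ is finite-dimensional. Let $W$ be the sum of its nontrivial irreducible submodules. The sphere has no nonzero invariant vector field, so $\ev(W)\neq0$. Moreover, $\tilde\sigma_N(W)\subset\rad L_N$ and $W=\mathfrak{so}(n+1)\cdot W$. As $\mathfrak{so}(n+1)$ acts by derivations, $\tilde\sigma_N(W)$ lies in the nilradical.

Let $(w_j)$ be an orthonormal basis of $W$ for an invariant inner product. The operator $\sum_j(\ad\tilde\sigma_Nw_j)^2$ on $L_N$ is nilpotent and commutes with $G$. By \eqref{eq:branching}, its $m$-th power vanishes. Then \eqref{eq:identities} implies that $\Delta^m$ vanishes on $\g$, where
\[
\Delta=\sum_j(\ad u_j)^2,\qquad u_j=\ev(w_j).
\]
The differential operator $\Delta$, acting on vector fields, has the scalar principal symbol $-\sum_j\xi(u_j)^2$. This symbol is invariant and not identically zero, so it is a nonzero multiple of $|\xi|^2$. Thus $\Delta^m$ is elliptic, and its kernel is finite-dimensional. This contradicts $\dim\g=\infty$.
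\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the sphere]
Let $\fa$ be a simple ideal of $(L_N/\rad L_N)_\CC$. Since $G$ is connected, it preserves $\fa$, and its action is induced by a homomorphism $\varphi:\mathfrak{so}(n+1,\CC)\to\fa$. Either $\dim\fa\leq248$, or $\fa$ is a classical algebra on a space $V$, which $\varphi$ makes into an $\mathfrak{so}(n+1,\CC)$-module.

\smallskip
\emph{The case $n\geq3$.} Fix an odd integer $p\geq m$, and suppose that $\fa$ is classical. Let $e$ be a root vector for the root $(1,1,0,\dots)$. If $n=3$, consider also the root $(1,-1)$. In each case $e$ commutes with the positive root vectors. The matrix $\varphi(e)$ is nilpotent and $p$ is odd, so $\varphi(e)^p\in\fa$. If this power were nonzero, it would be a highest weight vector with $|\lambda_2|=p$, contrary to \eqref{eq:branching}. So $\varphi(e)^p=0$.

By the representation theory of $\mathfrak{sl}_2$, every highest weight of $V$ satisfies $\lambda_1+|\lambda_2|<p$. Hence every highest weight of $\fa\subset\End V$ satisfies $\lambda_1<2p$.

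It follows that the constituents of $(L_N/\rad L_N)_\CC$ have either dimension at most $248$ or $\lambda_1<2p$. They belong to a finite list which does not depend on $N$. The representation $\g$ is infinite-dimensional with finite multiplicities, so it has a nonzero submodule with no constituent in this list. Every $\sigma_N$ maps that submodule into $\rad L_N$, which contradicts Lemma~\ref{lem:radical}.

\smallskip
\emph{The case $\g=\vv(S^2)$.} Suppose that $\fa$ is classical. Write $V=\bigoplus_jV_j\otimes\CC^{d_j}$, with distinct irreducible $\mathfrak{sl}_2$-modules $V_j$ and $d_j\geq1$. These summands are mutually orthogonal if $\fa$ preserves a form. Restricting $\varphi$ to each nontrivial summand gives independent copies of the adjoint representation in $\fa$. By \eqref{eq:branching}, there are at most $m+1$ summands. Moreover,
\[
m\geq\dim\fa^G\geq\sum_j\frac{d_j(d_j-1)}2\geq\sum_j(d_j-1).
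\]
Hence $\sum_jd_j\leq2m+1$, and each weight space $V^\kappa$ of $V$ has dimension at most $2m+1$.

The elements of $\fa$ fixed by the rotations about the vertical axis lie in $\bigoplus_\kappa\mathfrak{gl}(V^\kappa)$. Put $s=\max\{248,(2m+1)^2\}$. By Lemma~\ref{lem:identity} i), $c_s$ vanishes on these elements. This is also true when $\dim\fa\leq248$. Lemma~\ref{lem:radical} now shows that $c_s$ vanishes on all axisymmetric fields in $\g$.

Let $z$ be the height function. In the coordinates given by $z$ and the longitude, the axisymmetric fields $z^{j+1}\operatorname{grad}z\in\g$ are
\[
z^{j+1}(1-z^2)\,\partial_z=v_j-v_{j+2},\qquad j=0,1,2 .
\]
The term of lowest degree in the value of $c_s$ on these three fields is $c_s(v_0,v_1,v_2)$. It is nonzero by Lemma~\ref{lem:identity} ii), a contradiction.
\end{proof}

\section{Application to structure-preserving discretization}\label{sec:application}

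In this section $\g$ is any of the algebras excluded by Theorem~\ref{thm:main}, for instance $\s(\TT^3)$ or $\s(S^3)$.

\subsection{Nonlinear corrections of the Galerkin bracket}

One could hope to restore the Jacobi identity in \eqref{eq:galerkin} by adding nonlinear terms. This is not possible if the bracket still vanishes at the state of rest.

\begin{corollary}
There is no sequence of smooth Poisson brackets $\{\,,\,\}_N$, defined near the origin of $D_N$, which have the invariance of Corollary~\ref{cor:spectral}, vanish at the origin, and satisfy
\[
\frac{d}{dt}\Big|_{t=0}\big(\{\hat u,\hat v\}_N-\{\hat u,\hat v\}_E\big)(t\mu)\longrightarrow0
\qquad\text{for all } u,v,\mu\in\g ,
\]
where $\{\,,\,\}_E$ is the bracket \eqref{eq:galerkin}.
\end{corollary}

\begin{proof}
Define $[\,,\,]_N$ on $D_N$ by $\langle\mu,[u,v]_N\rangle=-\frac{d}{dt}\big|_{t=0}\{\hat u,\hat v\}_N(t\mu)$. The linear part of a Poisson bracket at a zero is a Lie--Poisson bracket, so $[\,,\,]_N$ is an invariant Lie bracket. It converges weakly to the bracket of $\g$. Corollary~\ref{cor:spectral} then contradicts Theorem~\ref{thm:main}.
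\end{proof}

The vanishing at the origin is automatic if the bracket is compatible with time reversal. Indeed, if $\mu\mapsto-\mu$ is anti-Poisson, then $\{\hat u,\hat v\}_N$ is an odd function.

\subsection{A uniform error, and other fluids}

The error cannot be pushed to ever finer scales by refining the grid.

\begin{corollary}
For each $m$ there are $\epsilon>0$ and finitely many pairs $(w_j,\mu_j)\in\ff\times\g$ such that every $m$-symmetric model, of any dimension, satisfies
\[
\max_j\big|\langle\mu_j,\,P\tilde\sigma(w_j)-\ev(w_j)\rangle\big|\geq\epsilon .
\]
\end{corollary}

\begin{proof}
The spaces $\ff$ and $\g$ have countable bases. Enumerate the pairs of basis elements. If the statement were false, then for each $N$ some $m$-symmetric model would have error less than $1/N$ on the first $N$ pairs. These models would satisfy \eqref{eq:consistent}.
\end{proof}

\begin{remark}
Fluids with advected quantities are Lie--Poisson systems for semidirect products $\g\ltimes V$ \cite{AK}. Restricting the sampling to $\g$, and keeping the velocity component of the reconstruction, turns a consistent sequence for $\g\ltimes V$ into one for $\g$. So Theorem~\ref{thm:main} also excludes three-dimensional magnetohydrodynamics and Boussinesq flow, compressible flow on tori and spheres of every dimension, and in particular shallow water on $\TT^2$ and $S^2$.
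\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Zeitlin's models}\label{subsec:zeitlin}

The fields $w_k=u((-k_2,k_1),k)$, $k\neq0$, form a basis of $\s(\TT^2)_\CC$. By \eqref{eq:fourier}, we have $[w_k,w_l]=(k\times l)\,w_{k+l}$. The sine bracket on $D_N$ is
\[
[w_k,w_l]_N=\frac{\sin(h\,k\times l)}{h}\;w_{k+l\ (\mathrm{mod}\ 2N+1)},
\qquad h=\frac{2\pi}{2N+1}.
\]
It is a Lie bracket \cite{FFZ,Zeitlin91}, it is invariant under the grid translations, and it converges to the fluid bracket. On $S^2$, Hoppe \cite{Hoppe} identified $D_N$ with $\mathfrak{su}(N+1)$, equivariantly under $\SO(3)$, in such a way that the structure constants converge to those of $\s(S^2)$. By Corollary~\ref{cor:spectral}, both sequences are consistent. This proves the positive part of Theorem~\ref{thm:main}.

On $\TT^2$ the space $k^\perp$ is a line. So the second family of operators in Lemma~\ref{lem:curve} is not available.

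\subsection{Nilpotent models}

Let $\g$ be $\s(Q)$ or $\vv(Q)$, in any dimension. For $r\geq1$, put
\[
L_{N,r}=D_N\,t\oplus D_{2N}\,t^2\oplus\dots\oplus D_{rN}\,t^r ,
\]
with the bracket $[ut^i,vt^j]=[u,v]\,t^{i+j}$ modulo $t^{r+1}$. Let $\sigma(u)=(\gamma_Nu)\,t$, and let $P$ set $t=1$. This model is $nr$-symmetric. On linear observables from $D_N$, its Eden brackets of order at most $r$ agree exactly with the brackets of the fluid.

Taking $r=r(N)\to\infty$, however slowly, we obtain a consistent sequence. Hence the bound $m$ in Theorem~\ref{thm:main} cannot be replaced by any function of $N$ that tends to infinity. Taking $r=2$, we reproduce the Galerkin bracket with an algebra in which all double brackets vanish. This explains why, in the presence of auxiliary unknowns, one must require either the higher Eden brackets or a stability condition as in Proposition~\ref{prop:lax}.

\section{Conclusions and future work}\label{sec:conclusions}

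Eden's construction gives a way to compare a fluid with any finite-dimensional Lie--Poisson system. The comparison shows that Zeitlin's models have no three-dimensional or compressible analogue on tori or spheres, and no local analogue on any mesh. Within these classes, a consistent discretization has to give up the Jacobi identity, as nonholonomic schemes do.

Our arguments leave the following questions open.
\begin{itemize}
\item Models that are neither local nor symmetric are not covered. The nilpotent examples show that an obstruction for them would need a further hypothesis, such as uniform estimates on the bracket.
\item Nonlinear Poisson brackets that do not vanish at rest, such as the canonical brackets of particle methods, are also not covered.
\item Our proof for the torus is not quantitative. It would be useful to know the least number of unknowns per cell that allows convergence of the Eden brackets up to order $r$. This number tends to infinity with $r$, and is at most $nr$.
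\end{itemize}

\end{document}
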